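\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\Tra{\mathbb{T}}
\newcommand\Sch{\mathbb{S}}
\newcommand\cO{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cK{\mathcal{K}}
\newcommand\cE{\mathcal{E}}
\newcommand\curv{\mathcal{R}}
\newcommand\weyl{\mathcal{W}}
\newcommand\Rho{\mathcal{P}}
\newcommand\intp{\mathbin\lrcorner}
\DeclareMathOperator\tr{tr}

\title{Rigidity of Killing forms of higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

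\begin{document}
\maketitle

\begin{abstract}
Let $n\ge12$ and $3\le p\le n-3$. We prove that a connected
pseudo-Riemannian $n$-manifold has constant curvature as soon as it carries
one Killing--Yano $p$-form which is non-degenerate at one point.
Non-degenerate means that the associated section of the Grassmannian is
smooth, an open and dense condition. The theorem extends to torsion-free
connections and vector-valued forms. For Riemannian manifolds of any
dimension we also determine exactly which point-wise values of a
Killing--Yano form force the metric to be analytic, and which force it to be
determined by a finite jet. Finally, a Killing spinor-valued form of degree at
least two forces a Riemannian metric to be analytic wherever the form is
nonzero.
\end{abstract}

\begin{quote}
\small
\textit{Keywords:} Killing--Yano forms, integrability conditions, projective
structures, Grassmannians, Bott's theorem, spinor-valued forms

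\textit{MSC2020 classification:} 53B20, 53A20, 35N10, 14M15, 53C27
\end{quote}

\section{Introduction}

A differential form is called Killing if its covariant derivative is totally
skew-symmetric. Such forms were introduced by Yano \cite{yan52}. They account
for the hidden symmetries of rotating black holes, and they occur on
Sasakian, nearly K\"ahler and nearly parallel $\mathrm{G}_2$-manifolds. The
basic problem of the subject is to determine the manifolds that carry them.

Without assumptions on the metric, the known classifications concern degrees
$p$ close to $0$ or to the dimension $n$. Degree $1$ is the case of Killing
vectors, and degree $n-1$ is treated in \cite{bat14}. In degree $n-2$ a
generic solution leads to the metrics of Kerr--NUT--(A)dS type, which depend
on arbitrary functions \cite{kfk08,hoy09}. For degree $2$ in dimension four
see \cite{gm17}.

In the remaining degrees $3\le p\le n-3$ the classifications known to us
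assume more. Semmelmann \cite{sem03} classified, on compact simply connected
manifolds, the \emph{special} Killing forms, which satisfy a second
differential equation. Other results assume a symmetric space \cite{bms06} or
special holonomy \cite{sem06}. The integrability conditions are known in all
degrees \cite{kas68,sem03,bat15}, and Somberg and Zima \cite{sz20} extended
them to forms with values in a vector bundle. They have mostly been used to
find the solutions on a given manifold, cf.\ \cite{hy15,sz20}.

In this article we read the first integrability condition in the opposite
direction, as an equation for the curvature, and solve it for every
non-degenerate form. For $n\ge12$ this settles the generic case of the
classification problem in all degrees $3\le p\le n-3$. \emph{A single Killing
form which is non-degenerate at a single point forces the whole manifold to be
projectively flat, and the bundle of values to be flat.} A metric with such a
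form therefore has constant curvature. We assume neither completeness nor
analyticity, and the signature is arbitrary.

The idea is to regard the curvature as a twisted vector field on the
Grassmannian of $p$-planes. The integrability condition says that this field
is tangent to the zero locus of the form. Deducing flatness from the
cohomology of a smooth variety attached to the tangent space is an idea of
Hwang \cite{hwa13} and Fu--Hwang \cite{fh18}, who used it for cone structures.
The Koszul complex and Bott's theorem are standard tools for sections of
Grassmannians; for related results see \cite{sno86,bm21}.

The article is organized as follows. Section \ref{sec:kvf} recalls what we
need from \cite{sz20} and defines non-degeneracy. Section \ref{sec:gr}
contains the vanishing results, and Section \ref{sec:main} the main result,
Theorem \ref{main}.

In Section \ref{sec:deg} we allow arbitrary values of a Killing--Yano form on
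a Riemannian manifold. Theorem \ref{berger} shows that the geometry is
determined by a finite jet unless the value has a kernel or is fixed by a
standard $\mathrm{SO}(2)$ or $\mathrm{SU}(2)$, and that each exception is
necessary. Section \ref{sec:ksf} proves analyticity in the presence of a
Killing spinor-valued form.

\section{Killing vector-valued forms and non-degeneracy}
\label{sec:kvf}

Let $M$ be a connected smooth $n$-manifold with a torsion-free connection
which locally preserves a volume form, for example a Levi-Civita connection.
Its curvature decomposes as
\begin{align}\label{eq:weyl}
  R_{X,Y}Z=\weyl_{X,Y}Z+\Rho(Y,Z)X-\Rho(X,Z)Y,
\end{align}
where $\weyl$ is the projective Weyl tensor and $\Rho$ is symmetric. Let $V$
be a real or complex vector bundle with a connection of curvature $F$. We
write $\nabla$ for the coupled connection and $\curv=R+F$ for its curvature.

A $V$-valued $p$-form $\Phi$ is \emph{Killing} if
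\begin{align}\label{eq:kvf}
  \nabla_X\Phi=X\intp\Xi
\end{align}
for some $V$-valued $(p+1)$-form $\Xi$. Real scalar-valued solutions are
called \emph{Killing--Yano forms}. By \cite[Proposition 2]{sz20},
\begin{align}\label{eq:prol}
  \nabla_X\Xi=\tfrac1p\Big(\curv_X\wedge\Phi
    -\tfrac1{p+1}\,X\intp(\curv\wedge\Phi)\Big),
\end{align}
where $\curv_X\wedge\Phi=\sum_j e^j\wedge\curv_{X,e_j}\Phi$ and
$\curv\wedge\Phi=\frac12\sum_ie^i\wedge(\curv_{e_i}\wedge\Phi)$. In
particular, a solution is determined by the values of $\Phi$ and $\Xi$ at one
point. Differentiating \eqref{eq:kvf} gives
$\curv_{X,Y}\Phi=Y\intp\nabla_X\Xi-X\intp\nabla_Y\Xi$. Hence for $p\ge2$ we
have the first integrability condition
\begin{align}\label{eq:int}
  X\intp Y\intp(\curv_{X,Y}\Phi)=0.
\end{align}
Being polynomial in $X$ and $Y$, it holds for complex vectors as well.

Let $E$ and $U$ be complex vector spaces of dimensions $n$ and $r$, and put
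$q=n-p$. Let $G$ be the Grassmannian of $p$-planes in $E$, with tautological
bundle $S$ and quotient bundle $Q$. Then $\dim G=pq$, $TG=S^*\otimes Q$ and
$\cO(1)=\Lambda^pS^*$. An element $\Phi\in\Lambda^pE^*\otimes U$ defines the
section $P\mapsto\Phi|_P$ of $\cO(1)\otimes U$.

\begin{dfn}
We call $\Phi$ \emph{non-degenerate} if $1\le r\le pq$ and this section is
transversal to the zero section. For a form on $M$ at a point $x$ we take
$E=T_xM\otimes\C$ and $U=V_x$, complexified if $V$ is real.
\end{dfn}

For $1\le r\le pq$, Bertini's theorem shows that the non-degenerate forms make
up a nonempty Zariski open set. They are therefore open and dense among the
real forms too. For $r=1$ the degenerate forms are the points of the cone over
the dual variety of $G$.

\section{Cohomology on Grassmannians}
\label{sec:gr}

Throughout this section $p,q\ge3$ and $n\ge12$, so that
\begin{align}\label{eq:seven}
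  (p-2)(q-2)\ge n-5\ge7.
\end{align}

\subsection{Two vanishing lemmas}

Let $0\le e\le2$. By the formulas of Cauchy and Pieri, the bundle
$\Lambda^eS^*\otimes\Lambda^kTG(-m)$ is the direct sum of the bundles
\begin{align}\label{eq:summand}
  \Sch_\mu S^*\otimes\Sch_{\lambda'}Q\otimes\cO(-m).
\end{align}
Here $\Sch$ denotes Schur functors, $\lambda$ is a Young diagram with $k$
cells in the box with $p$ rows and $q$ columns, and $\lambda'$ is its
transpose. The diagram $\mu$ has at most $p$ rows and arises from $\lambda$ by
adding $e$ cells in distinct rows.

Bott's theorem \cite{bot57}, \cite[Section 4.1]{wey03} reads as follows. Put
\begin{align*}
  A_i=\mu_i-m-i\quad(1\le i\le p),\qquad
  B_j=-\lambda'_j-(n+1-j)\quad(1\le j\le q).
\end{align*}
If $A_i=B_j$ for some $i,j$, then \eqref{eq:summand} has no cohomology.
Otherwise its cohomology is concentrated in degree $|\nu|$, where
$\nu=\{(i,j):A_i<B_j\}$.

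\begin{lem}\label{van}
If $m\ge2$, $k\le m+1$, $d\le m-1$ and $d<pq$, then
\[
  H^d\big(G,\Lambda^eS^*\otimes\Lambda^kTG(-m)\big)=0.
\]
\end{lem}

\begin{proof}
Suppose that a summand \eqref{eq:summand} has cohomology in degree $d$. Then
\[
  |\lambda|\le m+1,\qquad|\mu\setminus\lambda|\le2,\qquad|\nu|=d\le m-1.
\]
The $A_i$ decrease and the $B_j$ increase. Hence $\nu$ contains, with any
cell, all cells of the box below it and to its right. As $d<pq$, we have
$(1,1)\notin\nu$. Let $\nu_i$ and $\nu^j$ be the numbers of cells of $\nu$ in
row $i$ and in column $j$, and put
\[
  s_i=\mu_i+\nu_i,\qquad c_j=\lambda'_j+\nu^j.
\]
Arrange the $n$ distinct integers $A_i,B_j$ in decreasing order. Then $A_i$
has position $i+\nu_i$ and $B_j$ has position $n+1-j-\nu^j$. Adding to each
integer its position gives a weakly decreasing sequence with entries $s_i-m$
and $-c_j$. Therefore
\begin{align}\label{eq:dom}
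  s_1\ge\dots\ge s_p,\qquad c_1\ge\dots\ge c_q,\qquad
  s_i+c_j\ge m\ \text{ if }(i,j)\notin\nu.
\end{align}

If $(2,2)\in\nu$, then
\[
  m\le s_1+c_1\le(q+1)+p+d-(p-1)(q-1),
\]
which gives $(p-2)(q-2)\le3$. If $(2,2)\notin\nu$ and $(3,3)\in\nu$, then
\[
  2m\le s_1+s_2+c_1+c_2\le(|\lambda|+4)+2+d-(p-2)(q-2),
\]
because at most four cells of $\lambda$, and no cell of $\nu$, are counted
twice. This gives $(p-2)(q-2)\le6$. Both cases contradict \eqref{eq:seven}.

Thus $(3,3)\notin\nu$, and $\Sigma=\sum_{i\le3}(s_i+c_i)$ is at least $3m$.
Let $w$ be the number of cells of $\nu$ with $i,j\ge4$. Let $t$ be the number
of cells which lie in $\mu$ and have $i\ge4$, or lie in $\lambda$ and have
$j\ge4$. Counting cells as above, we get
\begin{gather*}
  \Sigma\le2|\lambda|+2-t+d-w,\qquad \Sigma\le(|\lambda|+9)+2+d,\\
  \textstyle\sum_is_i+\sum_jc_j\le2|\lambda|+2+2d.
\end{gather*}
These three inequalities yield, in turn,
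\begin{align}\label{eq:three}
  t+w\le3,\qquad m\le11,\qquad
  \textstyle\sum_{i\ge4}s_i+\sum_{j\ge4}c_j\le m+2.
\end{align}

Suppose that $\nu$ is empty. Then $\mu_p+\lambda'_q\ge m$ by \eqref{eq:dom}.
If both terms are positive, then $t\ge n-6>3$. Otherwise one of them is at
least $m$, so $3m\le|\mu|\le m+3$, contrary to $m\ge2$. Hence $(p,q)\in\nu$,
and by \eqref{eq:dom} all $s_i$ and $c_j$ are positive. Three cases remain.

\emph{Case $p,q\ge4$.} Consider the $n-6$ rows and columns of index at least
$4$. If one of them meets $\nu$, it contains one of the $w$ cells above. These
cells form a rotated Young diagram, so they meet at most $w+1$ rows and
columns altogether. In each remaining row the first cell lies in $\mu$, and in
each remaining column the first cell lies in $\lambda$. Hence
$n-6\le w+1+t\le4$, a contradiction.

\emph{Case $p=3$.} Here $q\ge9$. From $t\le3$ we get $\lambda_1\le6$ and
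$\mu_1\le7$. Thus $b=c_q$ is the number of rows meeting $\nu$. By
\eqref{eq:dom} and \eqref{eq:three} we have $6b\le m+2\le13$, so $b\le2$.
Applying \eqref{eq:dom} to the cell $(3-b,q)$ gives $\mu_{3-b}\ge m-b$. If
$b=2$, then $m\ge10$ and $\mu_1\ge8$, which is false. If $b=1$, then
$m-1\le\mu_2\le\mu_1\le|\mu|-\mu_2\le4$. Every column meets $\mu$ or $\nu$, so
$q\le\mu_1+d\le8$, which is false too.

\emph{Case $q=3$.} Here $p\ge9$ and $\mu'_1\le6$. Thus $b=s_p$ is the number
of columns meeting $\nu$, and again $6b\le m+2\le13$. The cell $(p,3-b)$ gives
$\mu'_{3-b}\ge\lambda'_{3-b}\ge m-b$. The previous argument now applies with
$\mu'$ in place of $\mu$.
\end{proof}

\begin{lem}\label{low}
Let $k\le2$. If $k+e<p$, then $\Lambda^eS^*\otimes\Lambda^kTG(-1)$ has no
nonzero section. If $k+e=p$, every section is totally skew-symmetric in its
$p$ arguments from $S$. If $k=e=2$ and $p=3$, every section lies in the sum of
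the two summands with $\mu=(2,1,1)$, which is isomorphic to
$S^*\otimes Q\otimes Q$.
\end{lem}

\begin{proof}
A summand has sections only if $A_p>B_q$, that is, $\mu_p+\lambda'_q\ge1$.
Since $k<q$, we have $\lambda'_q=0$. Hence $\mu$ has exactly $p$ rows and
$k+e$ cells.
\end{proof}

\subsection{The Koszul complex}

Fix a non-degenerate $\Phi\in\Lambda^pE^*\otimes U$. Let $\PP$ be the
projective space of lines in $U^*$, which is a point if $r=1$. Put
$N=G\times\PP$ and $L=\cO(1,1)$. Then $\phi(P,\ell)=\ell(\Phi|_P)$ is a
section of $L$. Its $1$-jet vanishes at $(P,\ell)$ exactly when $\Phi|_P=0$
and $\ell$ annihilates the image of the derivative of $\Phi$ at $P$. By
non-degeneracy this never happens, so the divisor $D=\{\phi=0\}$ is smooth.

Let $\cA$ be the bundle of differential operators of order at most one on $L$.
The symbol gives an exact sequence $0\to\cO\to\cA\to TN\to0$. Evaluation on
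$\phi$ is a surjection $\cA\to L$, whose kernel we denote by $\cK$. We obtain
the exact Koszul complex
\begin{align}\label{eq:koszul}
  \dots\to\Lambda^3\cA\otimes L^{-2}\to\Lambda^2\cA\otimes L^{-1}\to\cK\to0.
\end{align}
The symbol identifies the sections of $\cK$ with the vector fields tangent to
$D$.

\begin{prop}\label{lift}
Let $\cE$ be $\Lambda^2S^*$ or $Q$. Every section of $\cE\otimes\cK$ lifts to
a section of $\cE\otimes\Lambda^2\cA\otimes L^{-1}$. Moreover, if $p=3$, then
$H^0(N,Q\otimes\cK)=0$.
\end{prop}

\begin{proof}
Lemmas \ref{van} and \ref{low} apply to $\cE=Q$, with $e=1$ and with $p$ and
$q$ exchanged, if we regard $G$ as the Grassmannian of $q$-planes in $E^*$.

By \eqref{eq:koszul}, the first claim follows if
$H^{m-1}(\cE\otimes\Lambda^{m+1}\cA\otimes L^{-m})=0$ for all $m\ge2$. The
bundle $\Lambda^{m+1}\cA$ is an extension of $\Lambda^{m+1}TN$ by
$\Lambda^mTN$. By the K\"unneth formula it suffices to show that
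\[
  H^d\big(G,\cE\otimes\Lambda^kTG(-m)\big)\otimes
  H^{d'}\big(\PP,\Lambda^{k'}T\PP(-m)\big)=0
\]
whenever $d+d'=m-1$ and $m\le k+k'\le\min(m+1,\dim N)$. If $d<pq$, the first
factor vanishes by Lemma \ref{van}. If $d=pq$, then $r<m\le pq+r-1$, so
$d'<r-1$. In this case
$\Lambda^{k'}T\PP(-m)\simeq\Omega_\PP^{r-1-k'}(r-m)$ is a negative twist of a
bundle of forms. It has cohomology only in degree $r-1$, so the second factor
vanishes.

If $p=3$, then $q\ge9$, and Lemma \ref{low} shows that
$Q\otimes\Lambda^2\cA\otimes L^{-1}$ has no nonzero section. This gives the
second claim.
\end{proof}

\section{Non-degenerate Killing forms}
\label{sec:main}

\subsection{Solution of the integrability condition}

\begin{prop}\label{point}
Let $n\ge12$ and $3\le p\le n-3$. If a Killing $V$-valued $p$-form is
non-degenerate at $x$, then $\weyl_x=0$ and $F_x=0$.
\end{prop}

\begin{proof}
The Lie algebra $\mathfrak{gl}(E)\oplus\mathfrak{gl}(U)$ acts on $L$ by first
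order operators. At $(P,\ell)\in N$ we assign to $X,Y\in P$ the element of
$\cA$ defined by $(R_{X,Y},F_{X,Y})$. This gives a section $\kappa$ of
$\Lambda^2S^*\otimes\cA$. By \eqref{eq:int},
\[
  \kappa(X,Y)\,\phi=\ell\big((\curv_{X,Y}\Phi)|_P\big)=0,
\]
so $\kappa$ is a section of $\Lambda^2S^*\otimes\cK$. Up to sign, the
$TG$-component of its symbol is
\[
  \rho(X,Y,Z)=R_{X,Y}Z\bmod P,\qquad X,Y,Z\in P.
\]
By the first Bianchi identity, the total skew-symmetrization of $\rho$
vanishes.

\emph{Step 1: $\rho$ vanishes along $D$.} We lift $\kappa$ by Proposition
\ref{lift} and let $\Pi$ be the image of the lift in
$\Lambda^2S^*\otimes\Lambda^2TN\otimes L^{-1}$. Along $D$ the map $\cA\to L$
is the symbol followed by $d\phi$. Hence along $D$ the symbol of $\kappa$ is
the contraction of $\Pi$ with $d\phi$.

If $r\ge2$, then $\Pi$ has no component in $\Lambda^2TG$, because
$H^0(\PP,\cO(-1))=0$. Its component in $TG\otimes T\PP$ is totally
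skew-symmetric in the arguments from $S$, by Lemma \ref{low}. If $r=1$ and
$p\ge4$, the same lemma shows that $\Pi$ itself is totally skew-symmetric in
these arguments. In both cases $\rho|_D$ is totally skew-symmetric, hence
zero.

Now let $r=1$ and $p=3$. Then $\Lambda^2S^*(-1)\simeq S$, and total
skew-symmetrization becomes the trace $S\otimes S^*\to\cO$. Taking this trace
with the first factor $TG$ defines a map
\[
  \tr\colon S\otimes\Lambda^2TG\to Q\otimes TG.
\]
The Bianchi identity says that $d\phi$ annihilates $\tr\Pi$ along $D$. Thus
$\tr\Pi$ is a section of $Q\otimes\cK$, and it vanishes by Proposition
\ref{lift}. Consider the map
$\iota\colon S^*\otimes Q\otimes Q\to S\otimes\Lambda^2TG$ given, in a basis
$e_i$ of $S$, by
\[
  \iota(\theta\otimes v\otimes w)
    =\textstyle\sum_ie_i\otimes\big((e^i\otimes v)\wedge(\theta\otimes w)\big).
\]
The composition $\tr\circ\,\iota$ sends $\theta\otimes v\otimes w$ to
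$3\,v\otimes\theta\otimes w-w\otimes\theta\otimes v$, so it is invertible.
Hence the image of $\iota$ is the sum of the two summands in Lemma \ref{low},
and $\tr$ is injective on it. Therefore $\Pi=0$ and $\rho|_D=0$.

\emph{Step 2: $\weyl_x=0$.} By Step 1, $\rho/\phi$ is a section of
$\Lambda^2S^*\otimes TG\otimes L^{-1}$. It is totally skew-symmetric by Lemma
\ref{low}, so $\rho=0$. By \eqref{eq:weyl}, $\rho$ depends only on $\weyl_x$,
linearly and $\mathrm{GL}(E)$-equivariantly. The module of Weyl tensors is
irreducible, and its element $(e^1\wedge e^2)\otimes e^1\otimes e_n$ gives a
nonzero section. Hence $\weyl_x=0$.

\emph{Step 3: $F_x=0$.} For $X,Y\in P$, formula \eqref{eq:weyl} now shows that
$R_{X,Y}$ preserves $P$ and has trace $\Rho(Y,X)-\Rho(X,Y)=0$ on it. Thus
\eqref{eq:int} reduces to $F_{X,Y}(\Phi|_P)=0$. So for each $\ell\in U^*$ the
form $\ell\circ F$ defines a section of $\Lambda^2S^*\otimes\cK'$ over $G$,
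where $\cK'$ is the kernel of the sheaf map
$\Phi\colon U^*\otimes\cO\to\cO(1)$. By transversality, the Koszul complex of
this map resolves $\cK'$ by the bundles $\Lambda^{m+1}U^*\otimes\cO(-m)$ with
$1\le m\le r-1$. For these $m$ we have $H^{m-1}(G,\Lambda^2S^*(-m))=0$, by
Lemmas \ref{van} and \ref{low} with $k=0$. Hence $\Lambda^2S^*\otimes\cK'$ has
no nonzero section, and $F_x=0$.
\end{proof}

\subsection{Continuation from one point}

To pass through the points where $\Phi$ degenerates, we use the projective
tractor bundle $\Tra$, cf.\ \cite{beg94}. Locally $\Tra=TM\oplus\R\mathbf{x}$,
and its connection is
\[
  \nabla^\Tra_X\mathbf{x}=X,\qquad
  \nabla^\Tra_XY=\nabla_XY-\Rho(X,Y)\,\mathbf{x}.
\]
For $n\ge3$ it is flat on every open set where $\weyl=0$. The pair
$(\Phi,\Xi)$ is a section $\Theta$ of $\Lambda^{p+1}\Tra^*\otimes V$, and
$\Phi$ is the form induced by $\mathbf{x}\intp\Theta$ on
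$\Tra/\R\mathbf{x}=TM$. By \cite[Proposition 4]{sz20}, equations
\eqref{eq:kvf} and \eqref{eq:prol} take the form
\begin{align}\label{eq:tra}
  \nabla^\Tra\Theta=\weyl*\Phi+F*\Phi,
\end{align}
where $\nabla^\Tra$ is coupled to $V$ and the stars denote bilinear algebraic
operations.

\begin{thm}\label{main}
Let $n\ge12$ and $3\le p\le n-3$. Suppose that $M$ carries a Killing
$V$-valued $p$-form $\Phi$ which is non-degenerate at some point. Then $M$ is
projectively flat, $V$ is flat, and $\Theta$ is a parallel tractor form.
\end{thm}

\begin{proof}
Call $\Theta_z$ \emph{admissible} if there is a nonzero
$v\in\Tra_z\otimes\C$ such that $v\intp\Theta_z$ is non-degenerate on the
quotient by $\C v$. This property is preserved by linear isomorphisms of
$\Tra_z$ and $V_z$, in particular by parallel transport. Let $\Omega$ be the
set of points at which $\Theta$ is admissible and near which $\weyl$ and $F$
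vanish identically. It is open, and it is nonempty by Proposition \ref{point}.

Suppose that $\Omega\ne M$. Take a smooth path which starts in $\Omega$ and
leaves it, and let $y$ be its first point outside $\Omega$. By \eqref{eq:tra},
$\Theta$ is parallel along the path up to $y$, so $\Theta_y$ is admissible. By
continuity, $\weyl$, $F$ and the tractor curvature vanish to infinite order at
$y$.

Trivialize $\Tra$ and $V$ near $y$ by radial parallel transport. The
connection forms are radial integrals of the curvatures, so they vanish to
infinite order at $y$. By \eqref{eq:tra}, so does $\Theta_z-\Theta_y$. Since
$\nabla^\Tra_X\mathbf{x}=X$, the map $z\mapsto[\mathbf{x}(z)]\in\R\PP^n$ is a
local diffeomorphism at $y$.

The pairs $([v],\Theta)$ for which $v\intp\Theta$ is degenerate form a Zariski
closed set, because Grassmannians are compact. As $\Theta_y$ is admissible,
there is a polynomial $\Delta(v,\Theta)$, homogeneous in $v$, which vanishes
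on this set and satisfies $\Delta(\cdot,\Theta_y)\not\equiv0$. The function
$f(z)=\Delta(\mathbf{x}(z),\Theta_z)$ has the same Taylor series at $y$ as
$\Delta(\mathbf{x}(z),\Theta_y)$, and this series is nonzero. So some
derivative of $f$ has no zero near $y$, and the set $\{f\ne0\}$ is dense near
$y$. On this set $\Phi$ is non-degenerate. By Proposition \ref{point} and
continuity, $\weyl$ and $F$ vanish near $y$. Thus $y\in\Omega$, a
contradiction.
\end{proof}

A metric is projectively flat exactly when it has constant curvature $c$. In
the scalar case \eqref{eq:prol} then reads
$\nabla_X\Xi=-cX^\flat\wedge\Phi$, which is the equation defining special
Killing forms.

\begin{cor}\label{cc}
Let $n\ge12$ and $3\le p\le n-3$. If a connected pseudo-Riemannian
$n$-manifold carries a Killing--Yano $p$-form which is non-degenerate at some
point, then it has constant sectional curvature and the form is special.
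\end{cor}

\begin{rem}
The range of degrees is optimal. A form with open $\mathrm{GL}(E)$-orbit is
non-degenerate, and such forms can be parallel on manifolds of non-constant
curvature. Examples are $dt$ on a product with a line, the K\"ahler form on a
K\"ahler manifold or on its product with a line, and their Hodge duals. They
cover $p=1,2,n-2,n-1$.

A bound on $n$ is needed for the same reason. The parallel $3$-forms of
Calabi--Yau threefolds, of $\mathrm{G}_2$-manifolds and of the group
$\mathrm{SU}(3)$ have open orbits \cite{hit01}. A bound on $r$ is needed as
well. The identity of $\Lambda^pTM$ is a parallel $\Lambda^pTM$-valued form on
every manifold, and it has no zero on $G$.
\end{rem}

\section{Killing--Yano forms with arbitrary values}
\label{sec:deg}

From now on $(M,g)$ is a smooth Riemannian manifold of any dimension, and
$p\ge2$. We identify vectors with covectors and extend the metric complex
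bilinearly. A bivector acts on forms by
\[
  (v\wedge w)\,\alpha=v\wedge(w\intp\alpha)-w\wedge(v\intp\alpha).
\]

\begin{dfn}
A real $p$-form $\alpha$ on $\R^n$ is
\begin{itemize}
\item of \emph{type} I if $v\intp\alpha=0$ for some $v\ne0$;
\item of \emph{type} II if it is fixed by $\mathrm{SO}(2)$ acting on some
$2$-plane;
\item of \emph{type} III if it is fixed by $\mathrm{SU}(2)$ acting on some
$4$-plane.
\end{itemize}
Both groups act in the standard way on the plane and trivially on its
orthogonal complement. A form may be of several types, or of none.
\end{dfn}

\subsection{The symbol of the integrability condition}

Let $\xi\ne0$ be a complex covector and $h$ a symmetric tensor. Up to a
constant factor, the principal symbol of the curvature as an operator on
metrics is
\[
  R^{\xi,h}_{X,Y}=\xi(X)A_Y-\xi(Y)A_X,\qquad A_Y=\xi\wedge hY.
\]
If $h$ vanishes on $\xi^\perp$, then $h=\xi\otimes v+v\otimes\xi$ for some $v$,
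and $R^{\xi,h}=0$. Suppose that \eqref{eq:int} holds with $R^{\xi,h}$ in place
of $\curv$. Taking $\xi(Y)=0$ and letting $X$ vary, we get
\begin{align}\label{eq:sym}
  Y\intp(A_Y\Phi)=0\qquad\text{for all }Y\in\xi^\perp.
\end{align}

\begin{lem}\label{char}
Let $\Phi=\alpha$ be a real $p$-form satisfying \eqref{eq:sym}, where $h$ does
not vanish on $\xi^\perp$. Then $\alpha$ is of type \textup{I}, \textup{II} or
\textup{III}. If $\xi$ and $h$ are real, it is of type \textup{I} or
\textup{II}.
\end{lem}

\begin{proof}
For $n\le3$ every $p$-form is of type II, so let $n\ge4$. Put $H=\xi^\perp$.
Let $\beta$ and $h'$ be the restrictions of $\xi\intp\alpha$ and $h$ to $H$.

Suppose first that $\beta=0$, that is, $\xi\wedge(\xi\intp\alpha)=0$. If $\xi$
is not null, contraction with $\xi$ gives $\xi\intp\alpha=0$. As $\alpha$ is
real, it is of type I. If $\xi$ is null, we may take $\xi=e_1+ie_2$ with
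$e_1,e_2$ orthonormal. Write
\[
  \alpha=e_1\wedge e_2\wedge\alpha_{12}+e_1\wedge\alpha_1
    +e_2\wedge\alpha_2+\alpha_0,
\]
with real forms on the complement of $e_1,e_2$. The condition says that
$\alpha_1+i\alpha_2=0$. So $\alpha_1=\alpha_2=0$, and $\alpha$ is of type II.

Now let $\beta\ne0$. The restriction of $A_Y\alpha$ to $H$ is
$-h'Y\wedge\beta$. By \eqref{eq:sym} we have $h'Y\wedge\beta=Y\intp\tau$ for a
$(p+1)$-form $\tau$ on $H$. In a basis $e_i$ of $H$, the symmetry of $h'$
gives
\[
  (p+1)\,\tau=\textstyle\sum_ie^i\wedge h'e_i\wedge\beta=0.
\]
So the nonzero $(p-1)$-form $\beta$ is divisible by every $h'Y$, and $h'$ has
rank at most $p-1$. Moreover $A_Y\alpha=\xi\wedge\sigma_Y$ for a unique
$(p-1)$-form $\sigma_Y$ on $H$. By \eqref{eq:sym} again,
$\sigma_Y=Y\intp\sigma$ for a $p$-form $\sigma$ on $H$. If $Y\in\ker h'$, then
$hY\in\C\xi$ and $A_Y=0$. Thus $\sigma$ descends to $H/\ker h'$, which has
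dimension less than $p$. Hence $\sigma=0$, and every $A_Y$ with $Y\in H$
annihilates $\alpha$.

Choose $Y\in H\setminus\ker h'$, so that $A_Y$ is a nonzero decomposable
bivector. In the real case we can take $Y$ real, and $\alpha$ is of type II.
In general, the real and imaginary parts of $\xi$ and $hY$ lie in a real
$4$-plane. Let $\mathfrak{s}$ be the stabilizer of $\alpha$ in the algebra
$\mathfrak{so}(4)$ of this plane, so that $A_Y\in\mathfrak{s}\otimes\C$. If
$\dim\mathfrak{s}=1$, then $A_Y$ is a multiple of a real decomposable
bivector. Otherwise $\mathfrak{s}$ contains a Cartan subalgebra of
$\mathfrak{so}(4)$, or is a standard $\mathfrak{so}(3)$, or is one of the two
ideals $\mathfrak{su}(2)$. The last case gives type III and all others give
type II.
\end{proof}

\subsection{Analyticity and finite determinacy}

The next lemma also covers \emph{Killing spinor-valued forms}. These are the
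solutions of \eqref{eq:kvf} on a spin manifold when $V$ is the spinor bundle
with the connection $\nabla^g_X-aX\cdot{}$, for a constant $a\in\C$. In this
case $A_Y$ in \eqref{eq:sym} acts on the spinor part as well.

\begin{lem}\label{ell}
Let $\Phi$ be a Killing--Yano form or a Killing spinor-valued form. Suppose
that for real $\xi\ne0$ and real $h$, condition \eqref{eq:sym} for $\Phi_x$
implies that $h$ vanishes on $\xi^\perp$. Then $g$ and $\Phi$ are real
analytic in harmonic coordinates near $x$.
\end{lem}

\begin{proof}
We use harmonic coordinates as in \cite{dk81}, and express $\Phi$ in the frame
obtained from them by the Gram--Schmidt process. The pair $(g,\Phi)$ solves a
second order system with analytic coefficients. It consists of \eqref{eq:int},
the first derivatives of the equations $g^{ij}\Gamma^k_{ij}=0$, and the first
derivatives of the equation stating that $\nabla\Phi$ is totally
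skew-symmetric. The constant $a$ enters only terms of lower order.

Let $(h,\psi)$ lie in the kernel of the symbol $\sigma(\xi)$ of the linearized
system at $x$, with $\xi\ne0$ real. The first equation and the hypothesis give
$h=\xi\otimes v+v\otimes\xi$. The second gives
$0=h\xi-\frac12(\tr h)\xi=|\xi|^2v$, so $h=0$. The third gives
$\xi(X)\,X\intp\psi=0$ for all $X$, so $\psi=0$.

Applying the constant coefficient operator $\sigma(\partial)^{\mathsf T}$ to
the system therefore gives a determined analytic system of order four which is
elliptic near $x$. Smooth solutions of such systems are analytic, by Morrey's
theorem \cite{mor58}.
\end{proof}

\begin{thm}\label{berger}
Let $\alpha$ be a Killing--Yano form of degree $p\ge2$ on a Riemannian
$n$-manifold, and let $x\in M$.
\begin{enumerate}
\item[a)] If $\alpha_x$ is not of type \textup{I} or \textup{II}, then $g$ and
$\alpha$ are analytic near $x$.
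\item[b)] If $\alpha_x$ is of none of the three types, then the germ of
$(g,\alpha)$ at $x$ is determined up to isometry by $\alpha_x$, $(d\alpha)_x$
and the tensors $(\nabla^jR)_x$ with $j\le n^5$.
\item[c)] Both hypotheses are sharp. Every form of type \textup{I} or
\textup{II} is the value of a Killing--Yano form for a non-analytic germ of
metric. For every form of one of the three types, \textup{b)} fails whatever
number replaces $n^5$.
\end{enumerate}
\end{thm}

\begin{proof}
Part a) follows from Lemmas \ref{char} and \ref{ell}.

For b), let $\mathcal C$ be the space of complex algebraic Riemann tensors
satisfying \eqref{eq:int} for $\alpha_x$, and put $c=\dim\mathcal C\le n^4$.
Consider homogeneous polynomial maps $\delta\colon\R^n\to\mathcal C$ which are
closed as bivector-valued $2$-forms. The symbol of the equation $d\delta=0$ is
$C\mapsto\xi\wedge C$. If $\xi\wedge C=0$ for a complex $\xi\ne0$, then pair
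symmetry gives $C\in S^2(\xi\wedge\C^n)$. Thus $C=R^{\xi,h}$ for some $h$, and
$C=0$ by Lemma \ref{char}.

The maximal minors of the symbol are therefore forms of degree $c$ in $\xi$
with no common nonzero root. Hence $n$ generic linear combinations of them
form a regular sequence, and their ideal contains all forms of degree greater
than $n(c-1)$. By Cramer's rule the minors, regarded as differential
operators, annihilate $\delta$. So $\delta=0$ if its degree exceeds $n^5$.

Now let $(g,\alpha)$ and $(g',\alpha')$ have the same data at $x$, and compare
them in normal coordinates. Both are analytic by a). Suppose that $k>n^5$ is
the first order at which the covariant derivatives of the curvatures differ at
$x$. Then $g-g'$ vanishes to order $k+2$. The leading term $\delta$ of $R-R'$
is nonzero of degree $k$. It is the linearized curvature of the leading term
of $g-g'$, so $d\delta=0$. By \eqref{eq:kvf} and \eqref{eq:prol}, $\alpha$ and
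$\alpha'$ have the same $k$-jet. Subtracting the two conditions \eqref{eq:int}
and taking the terms of degree $k$, we see that $\delta$ has values in
$\mathcal C$. Thus $\delta=0$, a contradiction. Hence $g=g'$ near $x$, and
then $\alpha=\alpha'$ by \eqref{eq:prol}.

For c), let $\alpha_0$ be of type I, so that it is a constant form on a
hyperplane $(\R^{n-1},g_0)$. For any positive function $f$, the form
$\alpha=f^{p+1}\alpha_0$ is Killing for the metric $dt^2+f(t)^2g_0$, with
$\Xi=f^pf'\,dt\wedge\alpha_0$. If $\alpha_0$ is of type II, it extends to a
parallel form on the product of any oriented surface with $\R^{n-2}$. In both
cases we can choose a non-flat germ which agrees with the Euclidean metric to
infinite order at the origin. It is not analytic in any coordinates, and it
has the same data as $(\R^n,\alpha_0)$ to all orders.

If $\alpha_0$ is of type III, it extends to a parallel form on the product of
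any hyperk\"ahler $4$-manifold with $\R^{n-4}$. Take the Gibbons--Hawking
metric \cite{gh78} with potential $1+u$, where $u\ne0$ is a homogeneous
harmonic polynomial of degree $k+2$ on $\R^3$. Its curvature vanishes at the
origin to order exactly $k$, and $k$ is arbitrary.
\end{proof}

\begin{rem}
Part b) is a counterpart for Killing forms of the theorem of Berger and Simons
\cite{ber55,sim62}. By that theorem, an irreducible metric whose holonomy is
not on Berger's list is locally symmetric, hence determined by its curvature
at a point. Every group on the list contains a standard $\mathrm{SO}(2)$ or
$\mathrm{SU}(2)$. For Killing forms the only further exception is type I,
which comes from warped products. The passage from the symbol to finite
determinacy is the classical criterion for systems of finite type, cf.\
\cite{spe69}.
\end{rem}

\section{Killing spinor-valued forms}
\label{sec:ksf}

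A Riemannian metric with a Killing spinor is Einstein \cite{fri80} and
therefore analytic \cite{dk81}. Somberg and Zima \cite{sz20} point out that
the Einstein equation does not follow directly from the integrability
conditions for spinor-valued forms. We show that analyticity does. In contrast
to Theorem \ref{berger}, no nonzero value is exceptional.

\begin{thm}\label{spin}
Let $\Phi\not\equiv0$ be a Killing spinor-valued form of degree $p\ge2$, with
any Killing number $a\in\C$, on a connected Riemannian spin manifold. Then $g$
and $\Phi$ are real analytic in harmonic coordinates on the open dense set
$\{\Phi\ne0\}$.
\end{thm}

\begin{proof}
By \eqref{eq:kvf} and \eqref{eq:prol}, $\Phi$ cannot vanish on a nonempty open
set. It remains to verify the hypothesis of Lemma \ref{ell}. Assume
\eqref{eq:sym} at $x$ for a real unit vector $\xi$ and a real $h$ which does
not vanish on $\xi^\perp$. We show that $\Phi_x=0$.

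Choose an orthonormal basis $e_i$ of $\xi^\perp$ in which the restriction of
$h$ is diagonal with entries $h_i$. The set $I=\{i:h_i\ne0\}$ is nonempty. With
$J_i=e_i\wedge\xi$, condition \eqref{eq:sym} becomes
\begin{align}\label{eq:pol}
  h_i\,e_j\intp J_i\Phi_x+h_j\,e_i\intp J_j\Phi_x=0.
\end{align}
On spinors $J_i$ acts as $\frac12c_i$, where $c_i$ is Clifford multiplication
by $\xi\cdot e_i$ and $c_i^2=-1$. Write $\Phi_x=\xi\wedge\beta+\gamma$, with
spinor-valued forms $\beta,\gamma$ on $\xi^\perp$. Then
\[
  J_i\Phi_x=\xi\wedge\big(\tfrac12c_i\beta-e_i\intp\gamma\big)
    +\big(e_i\wedge\beta+\tfrac12c_i\gamma\big).
\]
For $j=i\in I$, the two components of \eqref{eq:pol} give
\[
  e_i\intp\beta=0,\qquad e_i\intp\gamma=2c_i\beta.
\]
So the first bracket equals $-\frac32c_i\beta$. For $i\in I$ and $j\notin I$,
equation \eqref{eq:pol} says that $e_j\intp J_i\Phi_x=0$, whence
$e_j\intp\beta=0$. Since $\beta$ has degree $p-1\ge1$, it vanishes. The same
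equations now give $e_i\intp\gamma=0$ for $i\in I$ and $e_j\intp\gamma=0$ for
$j\notin I$. Thus $\gamma=0$.
\end{proof}

\section{Final remarks and comments}

Corollary \ref{cc} and the remark following it decide, for almost all pairs
$(n,p)$, whether a non-degenerate Killing--Yano form forces constant
curvature. We leave open the pair $(8,4)$ and the degrees $3\le p\le n-3$ in
dimensions $9$, $10$ and $11$. There the estimates in Lemma \ref{van} would
have to be refined or replaced.

We do not classify the manifolds whose Killing forms are everywhere
degenerate. Theorem \ref{berger} shows that, away from types I, II and III,
they depend locally on finitely many constants. The bound $n^5$ is certainly
crude. It would be interesting to know whether $\alpha$, $d\alpha$ and $R$ at
one point already suffice, as the curvature does for symmetric spaces.

\end{document}
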